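\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bdy}{\partial}
\newcommand{\tw}{\operatorname{tw}}
\renewcommand{\setminus}{\smallsetminus}

\title{Exceptional fillings of alternating links on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a sharp bound on the Euler characteristic of essential surfaces, embedded or not, in the exterior of a link that is alternating on a surface. It follows that, under the hypotheses of the main theorem of Howie and Purcell, a knot has no non-trivial exceptional Dehn filling if its twist number is at least four or its projection surface has genus at least two. These numbers, previously nine and five, are optimal. For usual alternating knots we obtain a computer-free proof of a theorem of Ichihara and Masai. We also show that the hypothesis on representativity cannot be relaxed, by constructing satellite knots in the 3-sphere that disprove a conjecture of Howie and Purcell.
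\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Thurston showed that all but finitely many Dehn fillings of a hyperbolic knot are hyperbolic; the others are called \emph{exceptional}. For alternating knots in the 3-sphere, exceptional fillings can often be excluded by inspecting a diagram. Menasco and Thistlethwaite bounded the Euler characteristic of embedded surfaces in their exteriors \cite{mt92}. Lackenby treated singular surfaces, and proved that an alternating knot with twist number at least nine has no non-trivial exceptional filling \cite{lac00}. Ichihara showed that exceptional slopes are integral \cite{ich08}. Ichihara and Masai completed the classification with a supercomputer verification on about thirty thousand links \cite{im16}. Futer and Purcell showed that four twist regions suffice, even for non-alternating knots, provided each contains at least six crossings \cite{fp07}.

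Howie and Purcell extended much of the geometry of alternating links to \emph{weakly generalised alternating links}, which project to a surface $F$ in a 3-manifold $Y$. Their main theorem \cite[Theorem~1.1]{hp20} gives conditions for such a link to be hyperbolic, with quasifuchsian checkerboard surfaces and a lower bound on volume. Its last part excludes non-trivial exceptional fillings of a knot when the twist number is at least nine, or when $F$ has genus at least five. Bavier later bounded the hyperbolic lengths of slopes on such knots, with consequences for fillings when the twist number is large \cite{bav22}.

In this paper we find the optimal numbers. For a component $K$ of a link, let $n(K)$ be the number of edges of the diagram that lie on $K$ and do not border a bigon. A slope $p/q$ on $K$ meets the meridian $|q|$ times, and is \emph{non-trivial} if $q\neq0$. The remaining terms are recalled in Section~\ref{Sec:Diagrams}.

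\begin{theorem}\label{Thm:Intro}
Let $\pi(L)$ be a weakly twist-reduced, weakly generalised alternating diagram of a link $L$ on a generalised projection surface $F$ in $Y$. As in \cite[Theorem~1.1]{hp20}, assume that $Y\setminus N(F)$ is atoroidal and has no essential annulus with boundary on $\bdy Y$, that $F$ has genus at least one, that all regions are disks, and that $r(\pi(L),F)>4$.
\begin{enumerate}
\item If $L$ is a knot, and either $\tw(\pi(L))\geq4$ or $F$ has genus at least two, then every non-trivial Dehn filling of $Y\setminus L$ is hyperbolic.
\item If $L$ is a knot, then every filling with $|q|\geq2$ is hyperbolic.
\item For any link, filling any collection of components $K_i$ along slopes $p_i/q_i$ with $n(K_i)\,|q_i|\geq7$ gives a hyperbolic manifold.
\end{enumerate}
The numbers four and two in \textup{(1)}, and seven in \textup{(3)}, cannot be lowered.
\end{theorem}

For comparison, \cite[Theorem~7.4]{hp20} requires $t(K_i)|q_i|>8$, where $t(K_i)$ counts the twist regions through which $K_i$ runs. One has $n\geq t$, and $n=2t$ for knots.

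Theorem~\ref{Thm:Intro} follows from Theorem~\ref{Thm:Euler}. For a knot, that theorem says that an essential surface $S$ with boundary slope $p/q$ satisfies
\[ -\chi(S)\ \geq\ \tfrac13\,|q|\,\tw(\pi(L))\,|\bdy S| . \]
The constant in \cite{lac00, hp20} is $\frac18$. The constant $\frac13$ is best possible. It appears for highly twisted links in \cite{fp07}, and for spanning surfaces of alternating links in $S^3$ in work of Kalfagianni and Lee \cite{kl16}. Our proof allows $F=S^2$, and gives the following.

\begin{corollary}\label{Cor:Classical}
Let $L\subset S^3$ have a connected, prime, twist-reduced alternating diagram. Filling one or more components $K_i$ along slopes with $n(K_i)|q_i|\geq7$ gives a hyperbolic manifold. In particular, a hyperbolic alternating knot with a non-trivial exceptional filling has twist number at most three.
\end{corollary}

Lackenby's condition is $n(K_i)|q_i|\geq17$ \cite[Theorem~5.1]{lac00}. Knots with at most three twist regions are arborescent, so we recover the main theorem of \cite{im16} without a computer.

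It is natural to ask whether $r(\pi(L),F)>4$ can be relaxed to $r(\pi(L),F)\geq4$. Hayashi found a toroidal link with representativity four \cite{hay95}. For knots, Howie and Purcell conjectured that a weakly generalised alternating diagram on a Heegaard surface, with disk regions, always gives a hyperbolic knot \cite[Conjecture~4.12]{hp20}. This holds for the Heegaard torus of $S^3$ \cite{ada94}, \cite[Theorem~4.13]{hp20}. We show that it fails in higher genus, already in $S^3$.

\begin{theorem}\label{Thm:Satellite}
Let $J\subset S^3$ be a knot with a reduced prime alternating diagram with $c\geq3$ crossings. Then some satellite of $J$ has a weakly generalised alternating diagram on a genus $c$ Heegaard surface for $S^3$, with all regions disks and with representativity four.
\end{theorem}

Two questions are not settled here. We do not list the integral exceptional slopes in the case left by Theorem~\ref{Thm:Intro}, namely knots on a torus with twist number two or three. Nor do we decide the conjecture for the genus two Heegaard surface of $S^3$.

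\subsection{Organisation of results}
Section~\ref{Sec:Diagrams} collects definitions and facts about diagrams. In Section~\ref{Sec:Chunks} we put singular surfaces into normal form in the chunk decomposition of \cite{hp20}. Section~\ref{Sec:Euler} proves the bound on Euler characteristic, and Section~\ref{Sec:Filling} applies it to Dehn filling. The satellite knots are built in Section~\ref{Sec:Satellite}.

\section{Alternating links on surfaces}\label{Sec:Diagrams}

We follow \cite[Section~2]{hp20}. The 3-manifold $Y$ is compact, orientable and irreducible. The \emph{generalised projection surface} $F\subset Y$ is closed, orientable and possibly disconnected. We require that $Y\setminus N(F)$ be irreducible and that $\bdy Y$ be incompressible in it. The diagram $\pi(L)$ is a 4-valent graph on $F$, with \emph{crossings}, \emph{edges} and complementary \emph{regions}. In this paper all regions are disks.

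\begin{definition}
The diagram is \emph{weakly prime} if every simple closed curve that bounds a disk in $F$ and meets the diagram twice also bounds a disk containing no crossings. If $F=S^2$ we also require at least two crossings. The \emph{representativity} $r(\pi(L),F)$ is the least number of times the diagram meets the boundary of a compressing disk for $F$, and is infinite if there is no such disk. The diagram is \emph{weakly generalised alternating} if it is alternating, checkerboard colourable and weakly prime, and $r(\pi(L),F)\geq4$.
\end{definition}

\begin{definition}\label{Def:Twist}
Consider a simple closed curve that bounds a disk in $F$ and meets the diagram only at two crossings, passing through each from a region to the opposite region. The diagram is \emph{weakly twist reduced} if every such curve bounds a disk containing only a string of bigons from one crossing to the other. A \emph{twist region} is a maximal string of bigons, or a crossing that meets no bigon. The \emph{twist number} $\tw(\pi(L))$ is the number of twist regions.
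\end{definition}

When regions are disks this agrees with \cite[Definition~6.3]{hp20}. Indeed, the second alternative there places a whole component of the diagram in an annulus, so it matters only when $F=S^2$. Any diagram can be made weakly twist reduced by flypes.

\emph{Until the end of Section~\ref{Sec:Filling}, $\pi(L)$ is weakly generalised alternating and weakly twist reduced, its regions are disks, and $r(\pi(L),F)>4$. We allow $F=S^2$.}

Choose an \emph{upper} side for each component of $F$. Viewing the diagram from that side, direct each edge from its undercrossing, the \emph{tail}, to its overcrossing, the \emph{head}. The boundary of each region is then a directed cycle, and the two edges entering a crossing form its overstrand. Viewing from the lower side reverses all directions.

An edge is a \emph{bigon edge} if it borders a bigon. We write $R\sim R'$ if the regions $R$ and $R'$ share an edge. For a crossing $x$ of $R$, we write $R^x$ for the region opposite $R$ at $x$.

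\begin{lemma}\label{Lem:Planar}
The following hold in the universal cover $\widetilde F$ of a component of $F$.
\begin{enumerate}
\item Two regions share at most one edge, and the four regions at a crossing are distinct.
\item If $e$ is a non-bigon edge of $R$, with ends $y$ and $u$, then $R^y\neq R^u$.
\item Suppose $R^x=R^z$ for distinct crossings $x,z$ of $R$. Then one of the two paths in $\bdy R$ between $x$ and $z$ has a bigon across each of its edges, and $R^w=R^x$ for every crossing $w$ on that path.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose two regions share two edges. These edges have distinct images in $F$, because a non-trivial deck transformation moves every region. A curve through the two regions and the two edges therefore projects to a simple contractible curve, contradicting weak primeness. Now suppose $R=R^x$. Each of the other two regions at $x$ shares both of its edges at $x$ with $R$. So these edges coincide in pairs and the diagram has just one crossing, which is excluded.

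(2) If $R^y=R^u$, then the region across $e$ shares with $R^y$ an edge at $y$ and an edge at $u$. By (1) these are the same edge, so the region across $e$ is a bigon.

(3) The checkerboard graph has a vertex in each region of the colour of $R$ and an edge through each crossing. Its edges through $x$ and $z$ bound a disk $\Delta$ in $\widetilde F$. The deck group is torsion free and acts freely on regions. Hence a non-trivial translate of $\bdy\Delta$ meets $\bdy\Delta$ in at most one vertex. Also no such translate of $\Delta$ lies inside $\Delta$, by the fixed point theorem. So $\Delta$, trimmed near its two vertices, embeds in $F$, and Definition~\ref{Def:Twist} applies.
\end{proof}

\begin{lemma}\label{Lem:Genus}
If $L$ is a knot and $F$ has genus $g\geq1$, then $n(L)=2\tw(\pi(L))\geq4g$.
\end{lemma}

\begin{proof}
Collapse each twist region to a vertex. This gives a 4-valent graph with $\tw(\pi(L))$ vertices and $n(L)$ edges, so $n(L)=2\tw(\pi(L))$. Its regions are disks, and there is at least one of each colour. Thus $2-2g\geq 2-\tw(\pi(L))$.
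\end{proof}

\section{Surfaces in chunk decompositions}\label{Sec:Chunks}

\subsection{The decomposition}
Let $X=Y\setminus N(L)$. This manifold is irreducible and boundary irreducible \cite[Corollary~3.16]{hp20}, so it is aspherical and $\bdy X$ is $\pi_1$-injective. We recall its decomposition from \cite[Propositions~3.1 and~3.3]{hp20}.

The two checkerboard surfaces meet in \emph{crossing arcs}, one for each crossing. These arcs cut them into \emph{faces}, one for each region. The face of a region $R$ is a polygon whose sides alternate between the crossing arcs of $R$ and \emph{segments} on $\bdy N(L)$, one segment for each edge of $R$. Four faces meet along each crossing arc.

Cutting $X$ along the faces gives \emph{chunks}, homeomorphic to the components of $Y\setminus N(F)$. On the upper side of $F$, the chunk boundary is a copy of the diagram with each crossing replaced by a \emph{square}, the part of $\bdy N(L)$ along the overstrand. In this copy of a region $R$:
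\begin{itemize}
\item the segment of an edge $e$ is a side of the square at the head of $e$;
\item the crossing arc of $z$ is the edge of $R$ leaving $z$.
\end{itemize}
On the lower side the same holds with all directions reversed.

\subsection{Normal form}

\begin{definition}
Let $S$ be a compact connected orientable surface other than a sphere or disk. A map $(S,\bdy S)\to(X,\bdy X)$ is \emph{essential} if two conditions hold. Every simple closed curve in $S$ that is null-homotopic in $X$ bounds a disk in $S$. Every properly embedded arc in $S$ that is homotopic into $\bdy X$, fixing its ends, cuts off a disk from $S$.
\end{definition}

An arc in a face is \emph{normal} if its ends lie on distinct, non-adjacent sides of the polygon. The next lemma is standard; compare \cite[Section~4]{lac00} and \cite[Definition~7.8]{hp20}.

\begin{lemma}\label{Lem:Normal}
An essential map can be homotoped so that it is transverse to the faces and crossing arcs, the preimage of each face consists of normal arcs, and each arc of $\bdy S$ in a square joins distinct sides of the square.
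\end{lemma}

\begin{proof}
Among transverse maps in the homotopy class, minimise lexicographically the following three numbers: points sent to crossing arcs, points of $\bdy S$ sent to segments, and closed curves sent into faces.

A closed curve in a face is null-homotopic, so it bounds a disk in $S$. As $X$ is aspherical, that disk can be pushed off the face. An arc with both ends on one crossing arc, or with ends on adjacent sides, can be pushed across the crossing arc. This lowers the first number. An arc with both ends on one segment is homotopic into $\bdy X$, so it cuts off a disk from $S$. As $X$ is aspherical and $\bdy X$ is $\pi_1$-injective, a homotopy discards this disk. This lowers the second number without raising the first. So does pushing away an arc of $\bdy S$ that returns to the same side of a square.
\end{proof}

The normal arcs cut $S$ into \emph{pieces}, each mapping to a chunk. An arc of $\bdy S$ in a square is a \emph{corner} of its piece. A point on the boundary of a piece that maps to a crossing arc is an \emph{edge point}. On the chunk boundary, normality says that no arc returns to the same edge or the same square side, and that no arc runs from a corner at $x$ to an edge incident to $x$.

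For a piece $D$ with $p$ corners and $m$ edge points, put
\[ A(D)=3p+\tfrac32m-6\chi(D). \]
This is $3/\pi$ times the combinatorial area of \cite{lac00,hp20}. Each normal arc borders two pieces and each edge point lies in four, so counting cells gives the Gauss--Bonnet formula
\begin{equation}\label{Eqn:GB}
\sum_D A(D)=-6\chi(S).
\end{equation}

\subsection{Short curves}
Let $C$ be a chunk, and let $\widehat F$ be a boundary component of its universal cover that covers a component of $F$. The boundary of a disk piece lifts to a closed curve in such a surface. The next lemma is our only use of the strict inequality $r(\pi(L),F)>4$.

\begin{lemma}\label{Lem:Short}
A closed curve $\gamma$ in $\widehat F$ that meets the lifted diagram at most four times is contractible in $\widehat F$.
\end{lemma}

\begin{proof}
Let $\bar\gamma$ be its projection to $F$. If $\bar\gamma$ is simple, it bounds a disk in $C$ by Dehn's lemma. It is then contractible in $F$, since $r(\pi(L),F)>4$. A curve meeting the diagram at most twice has at most one arc of each colour, so it can be drawn with simple projection and is contractible. In particular, two regions of $\widehat F$ share at most one edge.

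Now let $\gamma$ pass through regions $R_1,G_1,R_2,G_2$ in turn. We may assume they are distinct, as otherwise $\gamma$ is a product of two shorter curves. Draw $\bar\gamma$ with as few double points as possible, so that there is at most one of each colour.

Suppose there is a double point. Then a deck transformation $\tau$ takes, say, $R_2$ to $R_1$, and $\tau\gamma$ crosses $\gamma$ once in $R_1$. Both curves lie on the boundary of a simply connected 3-manifold, so they cross an even number of times. The group $\pi_1(C)$ is torsion free, so $\tau R_1\neq R_2$. Thus the second intersection lies in $G_1$ or $G_2$, and both curves pass to it from $R_1$ through the same edge. Exchanging the two points of $\bar\gamma$ on that edge removes both double points, a contradiction. So $\bar\gamma$ is simple.
\end{proof}

Each part of Lemma~\ref{Lem:Planar} concerns curves meeting the diagram at most four times, once they are pushed off the crossings. Hence that lemma also holds in $\widehat F$.

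\section{Bounds on Euler characteristic}\label{Sec:Euler}

\begin{theorem}\label{Thm:Euler}
Let $(S,\bdy S)\to(X,\bdy X)$ be essential. Let $\gamma_1,\dots,\gamma_b$ be the components of $\bdy S$ sent to $\bdy N(L)$. Suppose $\gamma_j$ lies on the component $K_j$ and has algebraic intersection number $q_j$ with its meridian. Then
\[ -\chi(S)\ \geq\ \frac16\sum_{j=1}^b n(K_j)\,|q_j|. \]
\end{theorem}

As in \cite{lac00,hp20}, we compare the area of each piece with the distance its corners travel along the link. The new ingredient is the way distance is measured. We slide the end of each normal arc to a position determined by its other end. Pieces of zero area will then travel no distance at all, and every other piece will pay for its own distance.

\subsection{Placing the ends of arcs}
Give each bigon edge length $0$ and every other edge length $1$. A component $K$ becomes a circle of length $n(K)$. To each end of a normal arc on the segment of an edge $e$, we assign a point of $e$. There is a choice only when $e$ is not a bigon edge.

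\begin{definition}\label{Def:Place}
Work in $\widetilde F$. Let $\alpha$ be a normal arc in the face of $R$, with an end on the segment of a non-bigon edge $e$ with tail $y$ and head $u$. Place this end at the head $u$ if the other end of $\alpha$ lies on
\begin{itemize}
\item[(H1)] the segment of the edge of $R$ leaving $u$, or
\item[(H2)] the segment of an edge whose head $u_2$ has $R^{u_2}=R^u$, or
\item[(H3)] the crossing arc of $z$, where the region across the edge of $R$ leaving $z$ is adjacent to $R^u$.
\end{itemize}
Place it at the tail $y$ if the other end lies on
\begin{itemize}
\item[(T1)] the segment of the edge of $R$ entering $y$, or
\item[(T2)] the segment of an edge whose tail $y_2$ has $R^{y_2}=R^y$, or
\item[(T3)] the crossing arc of $z$, where the region across the edge of $R$ entering $z$ is adjacent to $R^y$.
\end{itemize}
Otherwise place it at the midpoint of $e$.
\end{definition}

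Reversing directions exchanges (H$i$) with (T$i$), so the rule treats the two sides of $F$ alike. Conditions (H2), (H3), (T2) and (T3) each say that a certain curve meeting the diagram four times closes up. By Lemma~\ref{Lem:Short}, they can be tested in $\widehat F$ instead of $\widetilde F$. The next two lemmas hold in either surface.

Suppose the other end of $\alpha$ is on the crossing arc of $z$. By normality $z\neq y,u$, so $\bdy R$ reads
\begin{equation}\label{Eqn:Order}
y\xrightarrow{\ e\ }u\xrightarrow{\ h\ }\cdots\xrightarrow{\ d\ }z\xrightarrow{\ d'\ }\cdots\longrightarrow y,
\end{equation}
where possibly $d=h$. Let $E,H,G,G'$ be the regions across $e,h,d,d'$ respectively. Condition (T3) says $G\sim R^y$, and (H3) says $G'\sim R^u$.

\begin{lemma}\label{Lem:Separate}
Suppose $G\sim R^y$. Then the curve $\Gamma$ that runs from $y$ through $R$, $G$ and $R^y$ back to $y$ is simple and separating. The regions $E$ and $R^u$ lie on one side of it, the \emph{near} side, and $G'$ lies on the \emph{far} side. Either $H=G$, or $H$ lies on the near side.
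\end{lemma}

\begin{proof}
The edge $d$ is not incident to $y$, so $G$ is not a region at $y$, by Lemma~\ref{Lem:Planar}(1). Thus $\Gamma$ is simple. It is contractible, so it separates. Every region other than $R$, $G$ and $R^y$ lies on one side of it. Lemma~\ref{Lem:Planar} gives $E\neq G$, $G'\neq G$ and $R^u\neq R,R^y$. In $R$ the curve joins $y$ to $d$, so by \eqref{Eqn:Order} it separates $u$ from $d'$. Finally, $E$, $R^u$ and $H$ meet $u$, while $G'$ meets $d'$.
\end{proof}

Note that regions on different sides of $\Gamma$ share no edge, and share no crossing other than $y$.

\begin{lemma}\label{Lem:Incompatible}
Suppose the edges $e$ and $e_2$ entering a crossing $u$ are both non-bigon edges, with tails $y$ and $y_2$. Let $h$ be an edge leaving $u$, lying between a region $R$ that contains $e$ and a region $H$ that contains $e_2$. Then $H\sim R^y$ and $R\sim H^{y_2}$ cannot both hold.
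\end{lemma}

\begin{proof}
The regions around $u$ are $R$, $H$, $R^u$ and $E=H^u$, in this order. We have $E\sim R^y$ and $R^u\sim H^{y_2}$.

Suppose $H\sim R^y$. Draw a simple closed curve through $R$, $H$, $R^y$ and $E$, crossing $e$ and $h$ close to $u$. It is contractible. Let $\Delta$ be the side containing $u$. By Lemma~\ref{Lem:Planar}(2), $R^u\neq R^y$, so $R^u$ lies in $\Delta$. Likewise $H^{y_2}\neq H,E$, so $H^{y_2}$ misses the curve. Being adjacent to $R^u$, it too lies in $\Delta$. But the only edges of $R$ that meet $\Delta$ are $e$ and $h$, which border $E$ and $H$. So $R\not\sim H^{y_2}$.
\end{proof}

For an end of a normal arc on a segment, let $\delta\in\{0,\frac12,1\}$ be the distance from its position to the head of its edge. On a bigon edge, $\delta=0$.

\begin{lemma}\label{Lem:WellDefined}
No end is placed at both the head and the tail. If both ends of a normal arc lie on segments, their values of $\delta$ sum to at most $1$.
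\end{lemma}

\begin{proof}
If (T3) holds, Lemma~\ref{Lem:Separate} puts $G'$ and $R^u$ on different sides of $\Gamma$, so (H3) fails. (This is a form of Lackenby's observation about adjacent disks of zero area; see \cite[Lemma~7.17]{hp20}.)

Now let the other end lie on the segment of an edge $e_2$, with tail $y_2$ and head $u_2$. Conditions (H1) and (T1) together would make $R$ a bigon. Suppose (H2) holds, and apply Lemma~\ref{Lem:Planar}(3) to $u$ and $u_2$. The directed path from $u_2$ to $u$ ends with the non-bigon edge $e$. So it is the path from $u$ to $u_2$ that has bigons across it. Hence $e_2$ is a bigon edge, and $R^{y_2}=R^{u_2}=R^u\neq R^y$. This rules out (T1) and (T2). Symmetrically, (T2) makes $e_2$ a bigon edge and rules out (H1) and (H2).

The bound on the sum is clear if either edge is a bigon edge. Otherwise (H2) and (T2) fail at both ends. Then either both ends are at midpoints, or one satisfies (H1) and the other (T1).
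\end{proof}

\subsection{Length and area}
Consider a corner at a crossing $x$ on the upper side. Its two ends lie on segments of edges entering $x$; let $\delta$ and $\delta'$ be their values. The \emph{length} of the corner is the distance between their positions along the overstrand at $x$. This is $|\delta-\delta'|$ if the ends lie on the same edge, and $\delta+\delta'$ otherwise. On the lower side, use the same definition with directions reversed. Let $\ell(D)$ be the total length of the corners of a piece $D$.

A corner is \emph{straight} if it joins opposite sides of its square. Otherwise it \emph{skirts} one of the four edges at $x$, passing between the two regions along that edge. Its ends lie on the same edge exactly when it skirts an edge entering $x$.

\begin{proposition}\label{Prop:Piece}
Every piece satisfies $A(D)\geq\ell(D)$.
\end{proposition}

\begin{proof}
Let $D$ have $p$ corners and $m$ edge points. A corner has length at most $2$. So if $D$ is not a disk, then $A(D)\geq3p\geq\ell(D)$.

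Let $D$ be a disk. Since $S$ is not a disk, $p+m>0$. By symmetry we may assume that $\bdy D$ lies on the upper side of $F$, and we lift it to $\widehat F$. Say that a normal arc \emph{contributes} the sum of $\delta$ over its ends at corners. Each arc contributes at most $1$ by Lemma~\ref{Lem:WellDefined}, and $\ell(D)$ is at most the total contribution. At most $p+\min(p,m)$ arcs have an end at a corner. Hence
\[ A(D)-\ell(D)\ \geq\ 2p+\tfrac32m-\min(p,m)-6 . \]
This is non-negative unless $p\leq1$ and $m\leq3$, or $p=2$ and $m\leq2$.

Along $\bdy D$ the colour changes exactly at edge points and skirting corners, so the total number of these is even. This excludes $(p,m)=(0,1)$ and $(0,3)$. The case $(1,0)$ would make two regions at a crossing equal. In the cases $(0,2)$ and $(1,1)$, the curve $\bdy D$ passes twice between the same two regions. By Lemma~\ref{Lem:Planar}(1) it does so at the same edge, contradicting normality. Three cases remain.

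\smallskip
\emph{Case 1: $(p,m)=(1,2)$ or $(2,0)$.} Here $A(D)=0$, and we show $\ell(D)=0$.

For $(1,2)$ the corner is straight, from $R$ to $R^x$, and the third region on $\bdy D$ is adjacent to both. So each end at the corner satisfies (H3) or lies on a bigon edge, and has $\delta=0$. For $(2,0)$ with straight corners, the same holds for all four ends by (H2).

Otherwise there are two skirting corners. By Lemma~\ref{Lem:Planar}(1) they skirt the same edge $\epsilon$, and by normality one is at its tail and the other at its head. Both ends at the first corner have $\delta=0$, by (H1). Both ends at the second lie on $\epsilon$, and they have the same position, by (T1). So both corners have length zero.

\smallskip
\emph{Case 2: $(p,m)=(1,3)$ or $(2,2)$.} Here $A(D)=\frac32p$. If a normal arc joins two corners, then only three arcs contribute and $\ell(D)\leq3$. So assume that every arc leaving a corner ends at an edge point. We show that each corner has length at most $\frac32$.

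If not, some corner, at a crossing $u$, has its ends on two different non-bigon edges $e$ and $e_2$, and both ends satisfy (T3). Use the notation \eqref{Eqn:Order} and the curve $\Gamma$ for the arc with its end on $e$. Thus $\bdy D$ leaves $u$ through $R$ and crosses $d'$ into $G'$.

Suppose the corner is skirting. Then it skirts $h$, and by parity any second corner is also skirting. So $\bdy D$ passes from $G'$ to an adjacent region $Q$, then crosses an edge from $Q$ into $H$, and returns to $u$. By normality this edge is not $h$, so $Q\neq R$. If $H=G$, then $H\sim R^y$. If $H\neq G$, then $H$ and $G'$ lie on different sides of $\Gamma$. The region $Q$ is adjacent to both, so it meets $\Gamma$, and its colour forces $Q=R^y$. Again $H\sim R^y$. The same argument for the end on $e_2$ gives $R\sim H^{y_2}$, where $y_2$ is the tail of $e_2$. This contradicts Lemma~\ref{Lem:Incompatible}.

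Suppose the corner is straight. By parity there is a second straight corner, at a crossing $x$. So $\bdy D$ passes from $G'$ through $x$ to $G''=(G')^x$, then crosses an edge into $R^u$, and returns to $u$. We have $x\neq y$. For otherwise $G'$ and $R$ both meet $x$, so their common edge $d'$ is incident to $x$, and the arc in $G'$ is not normal. Since $G''$ shares $x$ with $G'$, it is not on the near side of $\Gamma$. Since $G''\sim R^u$, it is not on the far side. Its colour then forces $G''=G$. Hence $G''\sim R=(R^u)^u$. This says that the end on $e_2$ satisfies (H3), contradicting Lemma~\ref{Lem:WellDefined}.

\smallskip
\emph{Case 3: $(p,m)=(2,1)$.} Here $A(D)=\frac32$. By parity there is a skirting corner, at $u$, and a straight corner, at $x$. The boundary consists of three normal arcs:
\begin{itemize}
\item $\beta$, in a region $R$, from $u$ to an edge $d'$;
\item $\gamma$, in the region $G'$ across $d'$, from $d'$ to $x$;
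\item $\alpha$, in the region $R_1=(G')^x$, from $x$ to $u$.
\end{itemize}
Since $R\sim R_1$, the arc $\gamma$ contributes $0$, by (H3). The arc $\alpha$ contributes at most $1$. So we are done unless $\beta$ contributes $1$. Assume it does. Then $\beta$ satisfies (T3), and we use the notation \eqref{Eqn:Order} and the curve $\Gamma$ for $\beta$. It suffices to show that $\alpha$ contributes at most $\frac12$.

The corner at $u$ is skirting, so $R_1$ is $E$ or $H$. As in Case~2, $x\neq y$, so $R_1$ is not on the near side of $\Gamma$. By Lemma~\ref{Lem:Separate}, $R_1=H=G$. Hence $H\sim R^y$, and $d=h$. It follows that $H^z=G'=H^x$. Also $x\neq z$, since $\gamma$ is normal.

Apply Lemma~\ref{Lem:Planar}(3) to $x$ and $z$ in $H$. The directed path from $x$ to $z$ ends with $h$. The region across it is $R$, which is not a bigon because it contains $e$. So the path from $z$ to $x$ has bigons across it. Therefore the edge of $H$ entering $x$ is a bigon edge, and its tail $w$ has $H^w=G'$. The end of $\alpha$ at $x$ lies on this edge, so it has $\delta=0$.

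The other end of $\alpha$ lies on the edge $e_2$ of $H$ entering $u$. Let $y_2$ be its tail. If this end has $\delta=1$, then $e_2$ is not a bigon edge and (T1) or (T2) holds. That is, $y_2=x$ or $H^{y_2}=H^w$. Either way $H^{y_2}=G'\sim R$. Together with $H\sim R^y$, this contradicts Lemma~\ref{Lem:Incompatible}. So $\alpha$ contributes at most $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Euler}]
Put $S$ into normal form. Consecutive corners of $\gamma_j$ share an end of a normal arc, and they use the same position for it. Send each corner to the path between its two positions, within the two edges along which its square lies. This defines a loop in the circle $K_j$ of length $n(K_j)$. The loop is homotopic to the projection of $\gamma_j$ to $K_j$, so it has degree $\pm q_j$. Hence the corners of $\gamma_j$ have total length at least $n(K_j)|q_j|$. By \eqref{Eqn:GB} and Proposition~\ref{Prop:Piece},
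\[ -6\chi(S)=\sum_DA(D)\geq\sum_D\ell(D)\geq\sum_j n(K_j)|q_j|. \qedhere \]
\end{proof}

\section{Exceptional fillings}\label{Sec:Filling}

Call a compact 3-manifold \emph{hyperbolic} if, after its torus boundary components are deleted, it has a complete hyperbolic metric of finite volume with totally geodesic boundary. We use geometrisation in the following form \cite{thu82,mt14}. A compact orientable 3-manifold without sphere boundary components is hyperbolic provided that $\pi_2=0$, $\pi_1$ is infinite, its boundary is incompressible, and every $\pi_1$-injective map of a torus, or proper $\pi_1$-injective map of an annulus, is homotopic into the boundary relative to its own boundary.

\begin{theorem}\label{Thm:Filling}
Suppose $X$ is hyperbolic. Let $M$ be obtained by filling one or more components $K_i$ along slopes $p_i/q_i$ with $n(K_i)|q_i|\geq7$. Then $M$ is hyperbolic.
\end{theorem}

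\begin{proof}
The reduction to essential surfaces follows Agol \cite{ago00} and Lackenby \cite[Section~2]{lac00}. Let $Z$ be the union of $\bdy M$ and the filling solid tori. Its components are aspherical.

\emph{Claim.} Let $T$ be a disk, an annulus or a torus, and let $\phi\colon(T,\bdy T)\to(M,Z)$ be $\pi_1$-injective. Then $\phi$ is homotopic into $Z$ relative to $\bdy T$.

The claim for disks gives $\pi_2(M)=0$, and shows that each component of $Z$ is $\pi_1$-injective. So $\bdy M$ is incompressible and $\pi_1(M)$ is infinite. The claim for annuli and tori gives the remaining hypotheses of geometrisation. It therefore suffices to prove the claim.

By transversality, we may assume that $\phi$ sends into $Z$ a collar of $\bdy T$ and $b$ disjoint disks, the \emph{punctures}, and that it restricts on their complement to a map $(S,\bdy S)\to(X,\bdy X)$. We use induction, first on the type of $T$ in the order listed, and then on $b$. If $b=0$, the claim holds because $X$ is hyperbolic. A puncture whose boundary is null-homotopic in $\bdy X$ can be pushed into $\bdy X$ and absorbed into $S$.

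So assume that $b\geq1$ and that each puncture is bounded by a non-zero multiple of a filling slope. Note that $S$ is not a sphere or disk, and $-\chi(S)\leq b$. If $S$ were essential, Theorem~\ref{Thm:Euler} would give $-\chi(S)\geq\frac76b$. So $S$ is not essential.

Suppose a simple closed curve bounds no disk in $S$ but is null-homotopic in $X$. By $\pi_1$-injectivity it bounds a disk $\Delta\subset T$, which contains a puncture. Together with the null-homotopy, $\Delta$ forms a sphere. Deleting one puncture from this sphere leaves a disk with fewer than $b$ punctures. By induction the sphere is homotopic into $Z$, so it is null-homotopic. We may therefore replace $\Delta$ by the null-homotopy, which lowers $b$.

Suppose instead that an arc cuts off no disk from $S$ but is homotopic into $\bdy X$. Homotope a neighbourhood of it into $\bdy X$. Let $N$ be the union of this neighbourhood with the punctures or collars it meets, so that $\phi(N)\subset Z$. There are three possibilities.
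\begin{itemize}
\item The arc joins a puncture to a different puncture or to a collar. Then $N$ is a single puncture or collar, and $b$ drops.
\item The arc returns to the same puncture or collar, and $N$ cuts off a disk from $T$. This disk contains a puncture and comes earlier in the induction. Push it into $Z$ and add it to $N$; again $b$ drops.
\item The complement of $N$ is a disk in an annulus $T$, two annuli with fewer than $b$ punctures in an annulus $T$, or an annulus in a torus $T$. These are $\pi_1$-injective and come earlier in the induction, so all of $T$ can be pushed into $Z$.
\end{itemize}
This proves the claim.
\end{proof}

\begin{example}\label{Exa:Sharp}
Let $Y=T^2\times[-1,1]$ and $F=T^2\times\{0\}$. Take a theta graph on $F$ whose complement is a disk, and thicken it to two disks joined by three bands. Add a positive number of right-handed full twists to each band. The result is a once-punctured torus $\Sigma$, bounded by a knot $K$ with an alternating diagram on $F$.

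Collapsing the three twist regions gives a quotient of the trihexagonal tiling. So the diagram is weakly prime and weakly twist reduced, with disk regions, and $r(\pi(K),F)=\infty$. Thus the hypotheses of Theorem~\ref{Thm:Intro} hold, with $\tw(\pi(K))=3$ and $n(K)=6$.

The surface $\Sigma$ is essential \cite[Theorem~3.19]{hp20} and gives equality in Theorem~\ref{Thm:Euler}. Fill along its boundary slope, for which $|q|=1$. Then $\Sigma$ caps off to a torus meeting the core of the filling once. This torus is non-separating, so the filling is not hyperbolic.

Only finitely many slopes on $F$ meet the diagram at most four times. Hence $F$ can also be embedded as a Heegaard torus of $S^3$ with representativity greater than four, and this gives such examples in $S^3$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{Thm:Intro}]
Under these hypotheses $X$ is hyperbolic, by \cite[Theorem~4.2]{hp20}. So (3) is Theorem~\ref{Thm:Filling}. For a knot, Lemma~\ref{Lem:Genus} gives $n(L)\geq4$, and gives $n(L)\geq8$ in the situation of (1). This proves (1) and (2). Example~\ref{Exa:Sharp} shows that the numbers cannot be lowered.
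\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Classical}]
Take $F=S^2$. Some edge is not a bigon edge, so the diagram is not the standard diagram of a $(2,k)$-torus link. Hence $X$ is hyperbolic by Menasco \cite{men84}, and Theorem~\ref{Thm:Filling} applies. For a hyperbolic knot, $n(L)=2\tw(\pi(L))$, as in Lemma~\ref{Lem:Genus}.
\end{proof}

\section{Satellite knots}\label{Sec:Satellite}

We prove Theorem~\ref{Thm:Satellite} by gluing two alternating link exteriors so that their chunk decompositions match.

First we describe the tiling of $\bdy N(L)$ by squares, the harlequin tiling of \cite[Section~7]{hp20}. Suppose a component passes through $2c$ crossings, counted with multiplicity. Let $v_1,\dots,v_{2c}$ be the ends of crossing arcs on its boundary torus, in order. Between $v_i$ and $v_{i+1}$ run a shaded segment $s_i$ and a white segment $w_i$, which together form a meridian. The $i$th square has boundary $s_{i-1}w_is_i^{-1}w_{i-1}^{-1}$, and the squares lie alternately in upper and lower chunks. Call $v_i$ an \emph{upper} or \emph{lower} end according to the type of the $i$th square. Every crossing arc has one end of each kind. The tiling, with its colours, labels and meridian, depends only on $c$.

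\begin{proof}[Proof of Theorem~\ref{Thm:Satellite}]
\emph{The pattern.} Let $F_0=S^1\times S^1$ be the equatorial torus in $S^1\times S^2$. It bounds a solid torus on each side. On $F_0$ draw an alternating grid of four horizontal circles $S^1\times\{\mathrm{pt}\}$ and $2c$ vertical circles. Call one horizontal circle $J'$. Orient the other three in the same direction, and orient the vertical circles arbitrarily.

These $2c+3$ oriented circles cross in the pattern of a complete bipartite graph. Choose crossings forming a spanning tree of that graph. Replace each by a twist region of two crossings that keeps the diagram alternating and joins the four ends as the oriented smoothing does. This merges the oriented circles into a single knot $K_0$.

The diagram of $L_0=K_0\cup J'$ is checkerboard colourable with disk regions. It has the following properties.
\begin{enumerate}
\item[(a)] The component $J'$ passes through $2c$ crossings, all with $K_0$, and each region has at most one edge on $J'$.
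\item[(b)] Two regions share at most one edge, and the four regions at a crossing are distinct.
\end{enumerate}
Property (b) also holds for the diagram of $J$. The manifold $U=(S^1\times S^2)\setminus N(J')$ is a solid torus, whose meridian is the meridian of $J'$. The knot $K_0$ has winding number three in $U$.

\smallskip
\emph{The gluing.} Glue $U$ to $S^3\setminus N(J)$ by a homeomorphism that matches the two tilings, with their colours and labels. Meridians are identified, so the result is $S^3$. The knot $K_0$ becomes a knot $K$, which is a satellite of $J$ with winding number three. The checkerboard surfaces of $J$ and of $L_0$ join up to give shaded and white spanning surfaces for $K$.

These surfaces meet in arcs of two kinds. The first are the crossing arcs of $K_0$ with itself. The second consist of a crossing arc of $J$, extended at each end by a crossing arc from $J'$ to $K_0$. The upper end of the arc of $J$ is glued to an upper end on $J'$, so the extension finishes at a lower end on $K$. Similarly the other extension finishes at an upper end. Thus every arc of intersection has one upper and one lower end.

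The new faces are the faces of $J$ with faces of $L_0$ attached along their segments, together with the remaining faces of $L_0$. By (a) they are disks. The new upper chunk is a ball glued to a solid torus along $c$ squares, so it is a handlebody of genus $c$. The same holds for the lower chunk.

\smallskip
\emph{The diagram.} We recover a diagram from the two spanning surfaces, as Greene \cite{gre17} and Howie \cite{how17} do for usual alternating knots. Collapse $N(K)$ radially onto $K$. Away from the arcs of intersection, a shaded face and a white face meet along $K$ to form a surface that separates the two chunks.

A neighbourhood of an arc of intersection consists of four sheets along the arc, with quadrants alternately upper and lower. It is capped off by the picture at an upper end and the picture at a lower end. Up to a half turn about the arc, which is a symmetry of each picture, there is only one way to assemble these respecting colours and labels. So the neighbourhood is the ball around an ordinary crossing.

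Replace the faces in each such ball by an equatorial disk. This gives a closed surface $F$ carrying a checkerboard coloured diagram $\pi(K)$, whose faces and chunks are those above. Hence $F$ is a Heegaard surface of genus $c$, and all regions are disks. The diagram is alternating, because the squares along $K$ are alternately upper and lower.

\smallskip
\emph{Primeness and representativity.} A closed curve meets $\pi(K)$ an even number of times. Since regions are disks, a simple curve that misses the diagram, or meets it only in two points of one edge, bounds a disk on $F$ containing no crossings. So to prove that $\pi(K)$ is weakly prime with $r(\pi(K),F)\geq4$, it suffices to rule out a disk $\Delta$, properly embedded in a chunk, whose boundary meets just two different edges, once each.

Choose such a disk meeting the $c$ gluing squares minimally. By irreducibility it meets them only in arcs. If it misses them, then two regions of one of the old diagrams share two edges, contradicting (b).

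Otherwise an outermost arc cuts off a subdisk of $\Delta$ with at most one edge point. This subdisk lies in an old chunk and has a single corner. By (b), either the corner returns to the same side of its square and there is no edge point, or the corner skirts the edge containing the edge point. In both cases the subdisk is parallel into the boundary of the old chunk next to the square. Pushing it across the square reduces the number of arcs, and $\bdy\Delta$ still meets the same two edges of $\pi(K)$ once each. This contradicts minimality.

So $\pi(K)$ is weakly generalised alternating. A gluing square is a non-separating compressing disk for $F$ that meets the diagram four times, so $r(\pi(K),F)=4$.
\end{proof}

Handlebodies are atoroidal and $\bdy S^3$ is empty, so these knots satisfy every hypothesis of \cite[Conjecture~4.12]{hp20}. They also satisfy every hypothesis of \cite[Theorem~1.1]{hp20} except $r(\pi(K),F)>4$. Taking $J$ to be the trefoil gives a counterexample with $29$ crossings on a surface of genus three.

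\end{document}
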